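\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{cite}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\agr}{{\rm agr}}
\newcommand{\kl}{{\rm kl}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The list-decoding capacity of randomly punctured nonlinear codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random puncturings of linear codes of near-optimal distance are known to achieve list-decoding capacity. This paper determines what happens when linearity is dropped. Over every fixed alphabet, we show that random puncturings of any code of near-optimal distance come within $\eps$ of capacity with list size $O(1/\eps)$, even for average-radius list recovery. This removes the linearity hypothesis from a theorem of Guruswami and Mosheiff (Discrete Anal. 2024:4). Over large alphabets, we show that the rate that can be guaranteed with a list size independent of the alphabet is exactly half of capacity.
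\end{abstract}

\section{Introduction}
Let $\Sigma$ be an alphabet with $q\geq 2$ symbols and let $[m]=\{1,\ldots,m\}$. A {\em code} of length $m$ is any subset $C$ of $\Sigma^m$, and its {\em rate} is $(\log_q|C|)/m$. We write $\agr(C)$ for the largest fraction of positions in which two distinct codewords agree, so that $C$ has relative distance $1-\agr(C)$. By the Plotkin bound, $\agr(C)$ cannot be much smaller than $1/q$ for a large code, and the distance is called {\em near-optimal} when $\agr(C)$ is close to $1/q$. A code is {\em $(p,L)$-list-decodable} if every Hamming ball of relative radius $p$ contains at most $L$ codewords. The supremum of the rates of long codes with this property and bounded $L$ is the {\em list-decoding capacity} $1-h_q(p)$, where $h_q$ is the $q$-ary entropy function. For ${\bf i}=(i_1,\ldots,i_n)\in[m]^n$, the {\em puncturing} $C_{\bf i}$ consists of the words $(x_{i_1},\ldots,x_{i_n})$ with $x\in C$. It is a {\em random puncturing} if ${\bf i}$ is uniform in $[m]^n$.

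A random linear code is a random puncturing of a Hadamard code. Zyablov and Pinsker \cite{ZP} showed that random linear codes achieve capacity, and Guruswami, H{\aa}stad and Kopparty \cite{GHK} showed that list size $O(1/\eps)$ suffices at gap $\eps$ to capacity. The same order was later obtained for list recovery from errors by Doron $et~al.$ \cite{DMRR} and for average-radius list decoding by Guruswami, Li and Singhal \cite{GLS}. The leading constant for list decoding has recently been determined (see \cite{Silas,YZ}). Guruswami and Mosheiff \cite{GM} proved that the Hadamard code may be replaced by any {\em linear} code of near-optimal distance in the result of \cite{GHK}. Over large fields, randomly punctured Reed-Solomon codes achieve capacity with a list size that does not depend on the field \cite{BGM,GZ,AGL}.

Less is known for general codes. Rudra and Wootters \cite{RW}, following \cite{Wootters}, showed that random puncturings of any code of sufficiently good distance are list-decodable at radii close to $1-1/q$, at rates that are optimal up to logarithmic factors. Ferber, Kwan and Sauermann \cite{FKS} treated arbitrary codes of very large distance over large alphabets, and deduced that Reed-Solomon codes can have rate $\Omega(\alpha)$ at radius $1-\alpha$. Goldberg, Shangguan and Tamo \cite{GST} observed that this argument can be pushed to rate $\alpha/2$, and they used linearity to go further. These works leave the following problem, which to our knowledge has remained open: does near-optimal distance alone force a random puncturing to achieve capacity with short lists, or is linearity needed?

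In this paper, we solve this problem. For a fixed alphabet, we show that no structure is needed: if $\agr(C)\leq 1/q+q^{-K/\eps}$ for a suitable constant $K$, then a random puncturing of $C$ at gap $\eps$ to capacity has list size at most $K/\eps$ (Theorem \ref{thm-main}). The distance requirement has the same form as in \cite{GM}, and the order of the list size is optimal. The theorem holds for average-radius list recovery from errors, so it contains the $O(1/\eps)$ bounds of \cite{GHK,GM,DMRR,GLS} mentioned above. For large alphabets the answer is different. At radius $1-\alpha$, where capacity tends to $\alpha$, a list size independent of $q$ is guaranteed at every rate $R<\alpha/2$ and at no rate $R>\alpha/2$. For $\alpha/2<R<\alpha$, lists of size $q^{R/(\alpha-R)+o(1)}$ suffice, and we construct codes showing that this exponent is correct up to rounding (Corollary \ref{cor-threshold}).

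Section 2 fixes terminology and recalls two facts on relative entropy. Section 3 treats fixed alphabets. Section 4 contains the upper and lower bounds for large alphabets, and Section 5 ends with two questions.

\section{Preliminaries}
Let $1\leq\ell<q$ and let $\mathcal{Y}$ be the set of $\ell$-element subsets of $\Sigma$. Given ${\bf i}\in[m]^n$ and ${\bf Y}=(Y_1,\ldots,Y_n)\in\mathcal{Y}^n$, the {\em agreement} of $x\in C$ with ${\bf Y}$ is
$$\alpha_x=\frac1n\,|\{j\in[n]~|~x_{i_j}\in Y_j\}|.$$
We call $C_{\bf i}$ {\em $(p,\ell,L)$-average-radius list-recoverable} if, for every ${\bf Y}$, any $L+1$ distinct codewords of $C$ have average agreement less than $1-p$. This property is preserved when $L$ increases. For $\ell=1$ we say {\em $(p,L)$-average-radius list-decodable}, and this implies that $C_{\bf i}$ is $(p,L)$-list-decodable.

Two remarks on the model are in order. First, the expected fraction of codewords whose puncturing coincides with that of another codeword is at most $|C|\,\agr(C)^n$. This is exponentially small in all our results, so the punctured code has rate $(\log_q|C|)/n-o(1)$ with high probability. Second, if $n\leq m$ and the positions are drawn without replacement, then the probability of any event grows by a factor of at most $n^n/n!\leq e^n$. Hence the failure probability $8^{-n}$ in Theorems \ref{thm-main}, \ref{thm-half} and \ref{thm-poly} becomes at most $2^{-n}$ in that model.

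We write $\KL(Q\|P)$ for relative entropy, and $\kl(a\|b)=a\log\frac ab+(1-a)\log\frac{1-a}{1-b}$. Logarithms are to base $q$ in Sections 2 and 3, and to base $2$ in Section 4.

\begin{prop}{\rm\cite[Theorem 11.2.1]{CT}}\label{prop-types}
Let $Q$ be the empirical distribution of $n$ independent samples from a distribution $P$ on a set of size $N$. Then $\KL(Q\|P)>t$ with probability at most $(n+1)^Nq^{-tn}$.
\end{prop}

The next statement is the conditional form of the Gibbs variational inequality.

\begin{prop}\label{prop-gibbs}
Let $P$ and $Q$ be distributions of a pair $(U,V)$ on a finite set, with $P$ positive everywhere. Let $\Phi(U,V)>0$ satisfy $\E_P[\Phi\mid U=u]\leq M$ for all $u$. Then
$$\KL(Q\|P)-\KL(Q_U\|P_U)\geq \E_Q\log\Phi-\log M.$$
In particular, the left side is nonnegative.
\end{prop}

\begin{proof}
The left side equals $\E_Q\log\frac{Q(V|U)}{P(V|U)}$, and Jensen's inequality gives $\E_Q\log\frac{\Phi\cdot P(V|U)}{Q(V|U)}\leq\log M$. For the last claim, take $\Phi=1$.
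\end{proof}

\section{The capacity problem for randomly punctured codes}
This section treats a fixed alphabet. We define a substitute for linear independence that makes sense in any code, and we prove that a list can be only a constant factor longer than its ``rank''. Counting lists by their independent members goes back to \cite{ZP}, and the use of empirical distributions follows \cite{MRRSW,GM}. The triangles below play the role of the $2$-increasing sequences of \cite{GHK}.

Fix $q$, $\ell$ and $0<p<1-\ell/q$. Put
$$\alpha=1-p,\qquad \omega=\frac{\ell}{q},\qquad c=\kl(\alpha\|\omega).$$
Then $c\in(0,1)$ is the capacity for list recovery, and $c=1-h_q(p)$ when $\ell=1$. We use the following positive constants, which depend only on $q,\ell,p$:
\begin{gather*}
\rho=\frac{\alpha-\omega}{1-\omega},\qquad \alpha'=\rho^2+(1-\rho^2)\omega,\qquad \lambda=\log\frac{\alpha(1-\omega)}{\omega(1-\alpha)},\qquad \tau=\frac{\alpha-\omega}{3},\\
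\gamma=\frac12\min\{c,\kl(\alpha\|\alpha')\},\qquad b=\ell+5,\qquad k=\left\lceil 3+\frac{2b}{c}\right\rceil,\\
\beta=\frac{\tau^2}{3\ell}\,q^{-(k+b+1)/\tau},\qquad t=\left\lfloor\frac b\gamma\right\rfloor+1,\qquad K_1=\frac{2k}{\beta}\left(\frac{2}{\beta^2}\right)^{t}.
\end{gather*}
Since $0<\rho<1$ and $\alpha=\rho+(1-\rho)\omega$, we have $\omega<\alpha'<\alpha$. Let $0<\eps\leq\eps_0:=\min\{\gamma,\beta,2\lambda\tau\}$, and put
$$R=c-\eps,\qquad L=\left\lfloor\frac{2K_1(b+\lambda)}{\eps}\right\rfloor+1,\qquad \xi=\frac{\eps q^{-L}}{8},\qquad \eta=\frac{\xi^2}{2}.$$
Then $c/2\leq R<1$ and $\eta\leq\beta$. Up to Theorem \ref{thm-main}, $C\subseteq\Sigma^m$ is a code with
$$\agr(C)\leq \frac1q+\eta\quad{\rm and}\quad |C|\leq q^{Rn}.$$

Define a random function $f:C\to\Sigma$ as follows. With probability $1/2$, choose $i\in[m]$ uniformly and let $f(x)=x_i$ for all $x$. Otherwise, let $f$ be a uniformly random function. For distinct $x,x'\in C$, for $S\subseteq C$ and for $\sigma\in\Sigma^S$, we have
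\begin{equation}\label{eq-f}
\Pr(f(x)=f(x'))\leq\frac1q+\eta\quad{\rm and}\quad \Pr(f|_S=\sigma)\geq\frac12q^{-|S|}.
\end{equation}
We say that $x\in C$ is {\em free over} $S$ if
$$\Pr(f(x)=a\mid f|_S=\sigma)\leq q^{\eps/2-1}\quad{\rm for~all}~a\in\Sigma~{\rm and}~\sigma\in\Sigma^S,$$
and that $x$ {\em depends on} $S$ otherwise. Every element of $S$ depends on $S$. By averaging, a codeword that is free over $S$ is free over every subset of $S$. We use these two facts without comment. Dependence need not be transitive.

By a {\em sequence} we always mean a sequence of distinct codewords, and we use the same letter for its set of terms. A term is {\em free} if it is free over the set of earlier terms. We write $g(S)$ for the number of free terms of a sequence $S$, and we call $S$ {\em free} if $g(S)=|S|$. None of these notions involves the puncturing.

\begin{lem}\label{lem-few}
If $|S|<L$, then at most $2q^L/\xi^2$ codewords depend on $S$.
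\end{lem}

\begin{proof}
Suppose that $x$ depends on $S$. By (\ref{eq-f}), one of the at most $q^L$ pairs $(\sigma,a)$ satisfies
\begin{equation}\label{eq-corr}
\Pr(f|_S=\sigma,~f(x)=a)-\frac1q\Pr(f|_S=\sigma)\geq\frac12(q^{\eps/2}-1)q^{-L}\geq\xi.
\end{equation}
Fix $(\sigma,a)$ and suppose that $M$ codewords satisfy (\ref{eq-corr}). Let $({\bf e}_z)_{z\in\Sigma}$ be the standard basis of $\mathbb{R}^\Sigma$ and let ${\bf 1}$ be the all-one vector. Consider the random vectors ${\bf u}_x={\bf e}_{f(x)}-{\bf 1}/q$ and ${\bf w}=1_{\{f|_S=\sigma\}}{\bf e}_a$, with the inner product $\langle{\bf u},{\bf v}\rangle=\E[{\bf u}\cdot{\bf v}]$. The left side of (\ref{eq-corr}) is $\langle{\bf u}_x,{\bf w}\rangle$. Moreover, $\|{\bf w}\|\leq1$ and $\langle{\bf u}_x,{\bf u}_{x'}\rangle=\Pr(f(x)=f(x'))-1/q$. Summing over the $M$ codewords, as in the proof of the Johnson bound, we get
$$M^2\xi^2\leq\Big\|\sum_x{\bf u}_x\Big\|^2\leq M+M^2\eta.$$
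Hence $M\leq2/\xi^2$.
\end{proof}

For $S\subseteq C$, let $P_S$ be the distribution of $(Y,f|_S)$, where $Y\in\mathcal{Y}$ is uniform and independent of $f$. Given ${\bf i}$ and ${\bf Y}$, let $Q_S$ be the distribution of $(Y_j,(x_{i_j})_{x\in S})$ for a uniform $j\in[n]$. Under either distribution we denote the coordinates by $Y$ and $f(x)$, $x\in S$. Put
$$D(S)=\KL(Q_S\|P_S).$$
By Proposition \ref{prop-gibbs}, $0\leq D(S)\leq D(S')$ whenever $S\subseteq S'$. The next lemma is the only place where the randomness of ${\bf i}$ is used.

\begin{lem}\label{lem-good}
Let $n$ be large in terms of $q,\ell,p,\eps$. With probability at least $1-8^{-n}$ over ${\bf i}$,
\begin{equation}\label{eq-good}
D(S)\leq g(S)R+b
\end{equation}
for every ${\bf Y}\in\mathcal{Y}^n$ and every sequence $S$ of at most $L$ codewords.
\end{lem}

\begin{proof}
Fix $S$, and first let ${\bf Y}$ be uniform and independent of ${\bf i}$. The pairs $(Y_j,(x_{i_j})_{x\in S})$ are then independent, and the distribution of each is pointwise at most $2P_S$. By Proposition \ref{prop-types}, (\ref{eq-good}) fails with probability at most $2^n(n+1)^{q^{\ell+L}}q^{-(g(S)R+b)n}$. There are at most $q^{\ell n}$ values of ${\bf Y}$, and $2q^{\ell-b}\leq1/16$. So the probability over ${\bf i}$ that (\ref{eq-good}) fails for some ${\bf Y}$ is at most
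$$(n+1)^{q^{\ell+L}}\,16^{-n}\,q^{-g(S)Rn}.$$
There are at most $(L+1)2^L$ ways to choose the length of $S$ and the positions of its free terms. By Lemma \ref{lem-few}, each choice with $g$ free terms is realized by at most $q^{gRn}(2q^L/\xi^2)^L$ sequences. The union bound therefore gives $16^{-n}$ times a fixed polynomial in $n$.
\end{proof}

From now on, fix ${\bf i}$ satisfying the conclusion of Lemma \ref{lem-good}, and fix ${\bf Y}$. Put
$$s_x=\alpha_x-\alpha+\frac{\eps}{2\lambda},$$
and let $\Lambda$ be any set of at most $L$ codewords with $s_x\geq0$ for all $x\in\Lambda$. The {\em excess} of a sequence $S$ in $\Lambda$ is $D(S)-g(S)R$. It is at most $b$ by (\ref{eq-good}). For $x\in\Lambda$, let $\chi_x$ be the indicator of the event $f(x)\in Y$, and let
$$\varphi_x=1-\rho+\frac{\rho}{\omega}\chi_x.$$
Thus $\varphi_x=\alpha/\omega$ if $\chi_x=1$, and $\varphi_x=(1-\alpha)/(1-\omega)$ otherwise. It has mean $1$ when $Y$ is fixed and $f(x)$ is uniform. Under the empirical distribution,
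\begin{equation}\label{eq-phi}
\E_Q\log\varphi_x=c+\lambda(\alpha_x-\alpha)=c-\frac\eps2+\lambda s_x.
\end{equation}

\begin{lem}\label{lem-free}
If $S\subseteq\Lambda$ and $x\in\Lambda$ is free over $S$, then
$$D(S\cup\{x\})-D(S)\geq R+\lambda s_x.$$
Consequently, the excess of a sequence in $\Lambda$ is nonnegative, and it does not decrease when an element of $\Lambda$ is appended.
\end{lem}

\begin{proof}
Since $x$ is free over $S$, we have $\E_P[\varphi_x\mid Y,f|_S]\leq q^{\eps/2}$. The inequality follows from Proposition \ref{prop-gibbs} and (\ref{eq-phi}). The last assertion follows because $D$ is nonnegative and monotone.
\end{proof}

It follows that $g$ behaves like a rank function up to an additive constant.

\begin{cor}\label{cor-rank}
If $S$ and $S'$ are sequences in $\Lambda$ with $S\subseteq S'$ as sets, then $g(S)\leq g(S')+k-3$.
\end{cor}

\begin{proof}
We have $g(S)R\leq D(S)\leq D(S')\leq g(S')R+b$, and $b/R\leq 2b/c\leq k-3$.
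\end{proof}

Let $T\subseteq\Lambda$. A {\em triangle over} $T$ is a triple $(z,x,x')$ of distinct elements of $\Lambda\setminus T$ such that
\begin{itemize}
\item each of $x$ and $x'$ is free over $T\cup\{z\}$;
\item $x'$ is free over $T\cup\{x\}$;
\item $x'$ depends on $T\cup\{z,x\}$.
\end{itemize}

\begin{lem}\label{lem-triangle}
Appending a triangle over $T$ to any ordering of $T$ increases the excess by at least $\gamma$.
\end{lem}

\begin{proof}
Let $(z,x,x')$ be the triangle and let $\Delta=D(T\cup\{z,x,x'\})-D(T)$.
\begin{itemize}
\item {\bf Case 1.} Suppose that $z$ depends on $T$. Then $x$ is the only new free term. Since $x$ is free over $T$ and $x'$ is free over $T\cup\{x\}$, Lemma \ref{lem-free} gives
$$\Delta\geq D(T\cup\{x,x'\})-D(T)\geq 2R.$$
The excess increases by at least $R\geq c/2\geq\gamma$.

\item {\bf Case 2.} Suppose that $z$ is free over $T$. Then there are two new free terms. Work under $P$, conditionally on $(Y,f|_T)$. Any two of $f(z),f(x),f(x')$ take any prescribed pair of values with probability at most $q^{\eps-2}$. Hence $\E[\varphi_z\varphi_x]\leq q^\eps$ and $\E[\chi_{x'}]\leq q^\eps\omega$, and a product of two or three of $\chi_z,\chi_x,\chi_{x'}$ has mean at most $q^\eps\omega^2$. Expanding $\varphi_z\varphi_x$, we obtain
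$$\E[\varphi_z\varphi_x\chi_{x'}]\leq q^\eps\big((1-\rho)^2\omega+2\rho(1-\rho)\omega+\rho^2\big)=q^\eps\alpha'.$$
Let $\psi=\psi_0+(\psi_1-\psi_0)\chi_{x'}$, where $\psi_1=\alpha/\alpha'$ and $\psi_0=(1-\alpha)/(1-\alpha')$. As $\psi_1>\psi_0>0$,
$$\E[\varphi_z\varphi_x\psi]\leq q^\eps\big(\psi_0+(\psi_1-\psi_0)\alpha'\big)=q^\eps.$$
On the other hand, $0<\log(\psi_1/\psi_0)<\lambda$ and $s_{x'}\geq0$, so
$$\E_Q\log\psi=\kl(\alpha\|\alpha')+(\alpha_{x'}-\alpha)\log\frac{\psi_1}{\psi_0}\geq2\gamma-\frac\eps2\geq\gamma.$$
By (\ref{eq-phi}) and Proposition \ref{prop-gibbs} with $\Phi=\varphi_z\varphi_x\psi$, we get $\Delta\geq2(c-\eps/2)+\gamma-\eps=2R+\gamma$.
\end{itemize}
This proves the lemma in both cases.
\end{proof}

We shall show that a list which is long compared with its number of free terms contains many nested triangles. The tool is a conditional version of the Johnson bound.

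\begin{lem}\label{lem-johnson}
Let $F\subseteq T\subseteq\Lambda$ with $T\neq\emptyset$. Suppose that, for every $\sigma\in\Sigma^F$,
\begin{equation}\label{eq-coll}
\frac1{|T|^2}\sum_{z,z'\in T}\Pr(f(z)=f(z')\mid f|_F=\sigma)\leq\frac1q+2\beta.
\end{equation}
Then $D(T)-D(F)>k+b$.
\end{lem}

\begin{proof}
Let $\theta_a$ be the fraction of $z\in T$ with $f(z)=a$, and let $\theta=\sum_{a\in Y}\theta_a$. By the Cauchy-Schwarz inequality,
$$(\theta-\omega)^2\leq\ell\sum_{a\in\Sigma}\Big(\theta_a-\frac1q\Big)^2=\ell\Big(\sum_{a\in\Sigma}\theta_a^2-\frac1q\Big).$$
The left side of (\ref{eq-coll}) is the conditional mean of $\sum_a\theta_a^2$. Hence $\Phi=1+(\theta-\omega)^2/(2\ell\beta)$ satisfies $\E_P[\Phi\mid Y,f|_F]\leq2$.

Under $Q$, the mean of $\theta$ is the average of $\alpha_z$ over $T$, which is at least $\alpha-\eps/(2\lambda)\geq\omega+2\tau$. Since $\theta\leq1$, the event $\theta\geq\omega+\tau$ has $Q$-probability at least $\tau$. As $\Phi\geq1$,
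$$\E_Q\log\Phi\geq\tau\log\frac{\tau^2}{2\ell\beta}>k+b+1.$$
Now apply Proposition \ref{prop-gibbs}, noting that $\log2\leq1$.
\end{proof}

\begin{cor}\label{cor-freeseq}
Every $T\subseteq\Lambda$ with $|T|\geq1/\beta$ contains a free sequence of length $k$.
\end{cor}

\begin{proof}
For $F=\emptyset$, the left side of (\ref{eq-coll}) is at most $1/q+\eta+1/|T|\leq1/q+2\beta$. So $D(T)>k+b$. Take a free sequence in $T$ that cannot be extended within $T$, say of length $g$, and append the other elements of $T$. None of the appended terms is free, so $D(T)\leq g+b$ by (\ref{eq-good}). Hence $g>k$.
\end{proof}

For a linear code, one can cut a list by a subspace of bounded codimension and keep a constant fraction of it. The next lemma replaces this step.

\begin{lem}\label{lem-cut}
Let $T\subseteq\Lambda$ be nonempty and let $X$ be a free sequence of length $k$ in $\Lambda$. Then there is $A\subseteq T$ with $|A|>\beta|T|$ and the following property. If elements of $\Lambda\setminus A$ are appended to $A$ one at a time, and the resulting set contains $X$, then at least two of the appended terms are free.
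\end{lem}

\begin{proof}
Extend $X$ by elements of $T$ to a free sequence $(X,F)$ that cannot be extended further in this way. Then $F\subseteq T$ is itself a free sequence, and every element of $T$ depends on $X\cup F$. By (\ref{eq-good}) and Lemma \ref{lem-free},
$$D(T)-D(F)\leq D(X\cup T)-D(F)\leq(k+|F|)R+b-|F|R\leq k+b.$$
So (\ref{eq-coll}) fails for some $\sigma$, by Lemma \ref{lem-johnson}. If $z'$ is free over $F\cup\{z\}$, then
$$\Pr(f(z)=f(z')\mid f|_F=\sigma)\leq q^{\eps/2-1}\leq\frac1q+\frac\eps2\leq\frac1q+\beta,$$
where the second inequality holds by the convexity of $u\mapsto q^u$ on $[0,1]$. Therefore $z'$ depends on $F\cup\{z\}$ for more than $\beta|T|^2$ pairs $(z,z')\in T^2$. Choose $z\in T$ such that
$$A=\{z'\in T~|~z'~{\rm depends~on}~F\cup\{z\}\}$$
has more than $\beta|T|$ elements. This set contains $F\cup\{z\}$. Listing $F\cup\{z\}$ first gives an ordering of $A$ with at most $|F|+1$ free terms. Suppose that we extend it to a sequence containing $X$, and that $g'$ of the appended terms are free. The number $g'$ does not depend on the ordering of $A$. Corollary \ref{cor-rank} gives
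$$k+|F|=g((X,F))\leq(|F|+1+g')+k-3,$$
that is, $g'\geq2$.
\end{proof}

\begin{lem}\label{lem-exist}
Let $\Lambda'\subseteq\Lambda$ and $r\geq1$. Suppose that every sequence in $\Lambda'$ has at most $r$ free terms, and that $N=|\Lambda'|\geq2r/\beta$. Then $\Lambda'$ contains a set $T$ with $|T|\geq\beta^2N/2$ and a triangle over $T$.
\end{lem}

\begin{proof}
Call $A\subseteq\Lambda'$ {\em closed} if every element of $\Lambda'\setminus A$ is free over $A$. We claim that there is a closed set $A$ with
\begin{equation}\label{eq-closed}
\beta N/2<|A|\leq N/2.
\end{equation}
Let $A_0$ be closed with $|A_0|>N/2\geq1/\beta$. By Corollary \ref{cor-freeseq}, it contains a free sequence $X_0$ of length $k$. Let $A_1\subseteq A_0$ be given by Lemma \ref{lem-cut} for $A_0$ and $X_0$. As long as some new element of $\Lambda'$ depends on the current set, append it. All appended elements lie in $A_0$, because $A_0$ is closed. The final set $A_2$ is closed, and it does not contain $X_0$, because no appended term was free. Thus $\beta|A_0|<|A_2|<|A_0|$. Starting from the closed set $\Lambda'$ and repeating this step proves the claim.

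Fix $A$ as in (\ref{eq-closed}). Append free terms $x_1,\ldots,x_g\in\Lambda'$ to $A$ until every element of $\Lambda'$ depends on the current set. Then $1\leq g\leq r$. Each element of $\Lambda'\setminus A$ changes from free to dependent at exactly one of these steps. Hence, for some $i$, putting $B=A\cup\{x_1,\ldots,x_{i-1}\}$ and $x=x_i$, at least $N/(2r)\geq1/\beta$ elements of $\Lambda'$ are free over $B$ and depend on $B\cup\{x\}$. By Corollary \ref{cor-freeseq}, these elements include a free sequence $X$ of length $k$.

Let $B_1\subseteq B$ be given by Lemma \ref{lem-cut} for $B$ and $X$, so that $|B_1|>\beta^2N/2$. Append to $B_1$ first $x$ and then the elements of $X\setminus\{x\}$. At least two of these terms are free, so some $x'\in X\setminus\{x\}$ is free over $B_1\cup\{x\}$. However, $x'$ depends on $B\cup\{x\}$. Adding the elements of $B\setminus B_1$ one at a time, we find $T$ with $B_1\subseteq T\subseteq B$ and $z\in B\setminus T$ such that $x'$ is free over $T\cup\{x\}$ and depends on $T\cup\{z,x\}$. Both $x$ and $x'$ are free over $B$, and hence over $T\cup\{z\}$. So $(z,x,x')$ is a triangle over $T$.
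\end{proof}

\begin{prop}\label{prop-density}
Every sequence $S$ in $\Lambda$ satisfies $|S|<K_1(g(S)+1)$.
\end{prop}

\begin{proof}
Let $r=k(g(S)+1)$. By Corollary \ref{cor-rank}, every sequence formed from elements of $S$ has at most $r$ free terms. Suppose that $|S|\geq K_1(g(S)+1)=(2r/\beta)(2/\beta^2)^t$. Then Lemma \ref{lem-exist} can be applied $t$ times in succession. This gives sets $S=T_0\supseteq T_1\supseteq\cdots\supseteq T_t$ such that $T_{i-1}$ contains a triangle over $T_i$ for each $i\in[t]$. List $T_t$, then the triangle over $T_t$, then the rest of $T_{t-1}$, then the triangle over $T_{t-1}$, and so on. By Lemmas \ref{lem-free} and \ref{lem-triangle}, the resulting sequence has excess at least $t\gamma>b$. This contradicts (\ref{eq-good}).
\end{proof}

We can now prove that random puncturings of arbitrary codes achieve capacity.

\begin{theorem}\label{thm-main}
Let $1\leq\ell<q$ and $0<p<1-\ell/q$, and let $c=\kl(1-p\,\|\,\ell/q)$. There is a constant $K=K(q,\ell,p)$ such that the following holds for all $0<\eps<c$ and all $n\geq n_0(q,\ell,p,\eps)$. Let $C$ be a code of any length over an alphabet of size $q$ with
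$$\agr(C)\leq\frac1q+q^{-K/\eps}\quad{\rm and}\quad|C|\leq q^{(c-\eps)n}.$$
Then, with probability at least $1-8^{-n}$, a random puncturing of $C$ to length $n$ is $(p,\ell,\lfloor K/\eps\rfloor)$-average-radius list-recoverable. In particular, for $\ell=1$ we have $c=1-h_q(p)$, and the puncturing is $(p,\lfloor K/\eps\rfloor)$-list-decodable.
\end{theorem}

\begin{proof}
We may assume that $\eps\leq\eps_0$, since the remaining cases follow from the case $\eps=\eps_0$ on replacing $K$ by $K/\eps_0$. Choose $K$ such that $L\leq K/\eps$ and $\eta\geq q^{-K/\eps}$ for all $\eps\leq\eps_0$. Let ${\bf i}$ satisfy the conclusion of Lemma \ref{lem-good}.

Suppose that some $L$ distinct codewords have average agreement at least $\alpha$ with some ${\bf Y}$. The sum of their values $s_x$ is then at least $L\eps/(2\lambda)$. Let $\Lambda=\{x_1,\ldots,x_N\}$ consist of those with $s_x\geq0$. Write $s_i=s_{x_i}$, and number the elements so that $s_1\geq\cdots\geq s_N\geq s_{N+1}:=0$. Note that $s_1\leq1-\alpha+\tau\leq1$. Let $G\subseteq[N]$ be the set of positions of the free terms of $(x_1,\ldots,x_N)$. By Lemma \ref{lem-free} and (\ref{eq-good}), we have $\lambda\sum_{i\in G}s_i\leq b$. Applying Proposition \ref{prop-density} to each initial segment, we obtain
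\begin{align*}
\frac{L\eps}{2\lambda}\leq\sum_{i=1}^Ns_i&=\sum_{i=1}^Ni\,(s_i-s_{i+1})\leq K_1\sum_{i=1}^N\big(|G\cap[i]|+1\big)(s_i-s_{i+1})\\
&=K_1\Big(\sum_{i\in G}s_i+s_1\Big)\leq K_1\Big(\frac b\lambda+1\Big).
\end{align*}
Hence $L\leq2K_1(b+\lambda)/\eps$, contrary to the definition of $L$.
\end{proof}

\begin{example}
Let $N$ be a prime with $\frac12q^{(c-\eps)n}\leq N\leq q^{(c-\eps)n}$. Consider the hash functions of Carter-Wegman type \cite{CW},
$$h_{u,v}(x)=((ux+v)\bmod N)\bmod q,\qquad u,v,x\in\{0,1,\ldots,N-1\}.$$
Let $C$ be the code of length $N^2$ whose codewords are the vectors $(h_{u,v}(x))_{u,v}$. For $x\neq x'$, the pair $(ux+v,ux'+v)$ is uniform modulo $N$, so $\agr(C)\leq\lceil N/q\rceil/N\leq1/q+1/N$. Theorem \ref{thm-main} therefore applies for large $n$. With high probability, encoding $x$ by $n$ independent hash values gives a code at gap $\eps+o(1)$ to capacity with list size $O(1/\eps)$. Here $q$ need not be a prime power. The same conclusion holds for every universal family of hash functions.
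\end{example}

\begin{remark}
The order $1/\eps$ cannot be improved for list decoding, since random linear codes already need list size $\Omega(1/\eps)$ \cite{GN}. Our constant $K$ is very large, and it does not recover the sharp constant known for random linear codes \cite{Silas,YZ}.
\end{remark}

\section{The best rates for randomly punctured codes over large alphabets}

\subsection{Upper bounds on the list size}
We now take $\ell=1$, fix the radius $1-\alpha$, and let $q$ be large. The constants of Section 3 are no longer in use. We write $H$ for entropy and $I$ for mutual information. Our argument is an entropy version of the encoding argument of \cite{FKS,GST}: the positions of a bad puncturing are revealed together with the received symbols. We begin with the effect of a single position.

\begin{lem}\label{lem-local}
Let $C\subseteq\Sigma^m$. Let $X\in C$ and $W=(U,V)\in[m]\times\Sigma$ be random variables such that $X_U=V$ always, and $\Pr(X=x\mid W=w)\leq1/r$ for all $x$ and all possible values $w$, where $r\geq1$.
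\begin{itemize}
\item[{\rm(i)}] If $\agr(C)\leq\theta$ with $0<\theta<1$, then
$$2I(X;W)\geq H(W)-\log m+\Big(1-\frac1r\Big)\log\frac1\theta.$$
\item[{\rm(ii)}] If $s\geq1$, $\agr(C)\leq1/q+q^{-s}$ and $r\geq q^s$, then
$$(s+1)I(X;W)\geq H(W)-\log m+s\log q-s-3.$$
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $X'$ be a conditionally independent copy of $X$ given $W$. Then $\Pr(X\neq X')\geq1-1/r$ and
$$I(X,X';W)=H(X,X')-2H(X\mid W)\leq2I(X;W).$$
Given $X$ and $X'$, the position $U$ determines $W$. It takes at most $\theta m$ values if $X\neq X'$, because $X_U=X'_U$. Hence $H(W\mid X,X')\leq\log m-(1-1/r)\log(1/\theta)$, and (i) follows.

(ii) For $w=(u,v)$, let $F(w)=\Pr(X_u=v)$. Given $W=w$, the codeword $X$ lies in a set of unconditional probability $F(w)$. So $I(X;W)\geq-\E\log F(W)$. By Jensen's inequality,
$$H(W)+(s+1)\E\log F(W)\leq\log\sum_{w\in[m]\times\Sigma}F(w)^{s+1}.$$
It remains to show that the last sum is at most $2^{s+3}q^{-s}m$. If $X''$ is an independent copy of $X$, then $\Pr(X=X'')\leq1/r$, and so
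$$\frac1m\sum_w\Big(F(w)-\frac1q\Big)^2=\frac1m\sum_{u=1}^m\Pr(X_u=X''_u)-\frac1q\leq q^{-s}+\frac1r\leq2q^{-s}.$$
If $F(w)\geq2/q$, then $F(w)^{s+1}\leq4(F(w)-1/q)^2$. These terms contribute at most $8q^{-s}m$. The others contribute at most $mq(2/q)^{s+1}=2^{s+1}q^{-s}m$. Finally, $8+2^{s+1}\leq2^{s+3}$.
\end{proof}

Both conclusions of Lemma \ref{lem-local} have the form
\begin{equation}\label{eq-local}
(s+1)I(X;W)\geq H(W)-\log m+\mu(r),
\end{equation}
with $s=1$ in (i). For integers $0\leq r_1,\ldots,r_n\leq L$, let $\Omega(r_1,\ldots,r_n)$ be the set of ${\bf i}\in[m]^n$ with the following property: there are $L$ distinct codewords and $y\in\Sigma^n$ such that, for each $j$, at least $r_j$ of these codewords have the symbol $y_j$ in position $i_j$.

\begin{prop}\label{prop-global}
Suppose that, for each nonzero $r\in\{r_1,\ldots,r_n\}$, inequality {\rm(\ref{eq-local})} holds for all $X,W$ as in Lemma \ref{lem-local}. Put $\pi=|\Omega(r_1,\ldots,r_n)|/m^n$. If $\pi>0$, then
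$$\log\pi\leq(s+1)(\log|C|+n)-\frac1L\sum_{j:\,r_j>0}r_j\mu(r_j).$$
\end{prop}

\begin{proof}
By symmetry, we may assume that $r_1\geq\cdots\geq r_n$. Put $b_j=r_j/L$ and $b_{n+1}=0$. For each ${\bf i}\in\Omega(r_1,\ldots,r_n)$, fix distinct codewords $x^{(1)},\ldots,x^{(L)}$, a word $y$, and sets $E_j\subseteq[L]$ of size exactly $r_j$ such that $x^{(a)}_{i_j}=y_j$ for $a\in E_j$. Choose ${\bf i}\in\Omega(r_1,\ldots,r_n)$ and $a\in[L]$ uniformly and independently. Let
$$X=x^{(a)},\qquad W_j=(i_j,y_j),\qquad Z_j=(W_1,\ldots,W_{j-1}),\qquad u_j=H(W_j\mid Z_j)-\log m.$$
For each $j$,
$$u_1+\cdots+u_j\geq H(i_1,\ldots,i_j)-j\log m\geq H({\bf i})-n\log m=\log\pi.$$
Since $b_j\geq b_{j+1}$, $b_1\leq1$ and $\log\pi\leq0$, summation by parts gives
\begin{equation}\label{eq-abel}
\sum_{j=1}^nb_ju_j=\sum_{j=1}^n(b_j-b_{j+1})(u_1+\cdots+u_j)\geq\log\pi.
\end{equation}

Suppose that $r_j>0$, and let $B_j$ be the indicator of $a\in E_j$. We have $\Pr(B_j=1\mid{\bf i})=b_j$ for every ${\bf i}$, so $B_j$ is independent of $(Z_j,W_j)$. Given ${\bf i}$ and $B_j=1$, the codeword $X$ is uniform on $r_j$ codewords, all of which have the symbol $y_j$ in position $i_j$. Thus (\ref{eq-local}) applies conditionally on $B_j=1$ and on each value of $Z_j$. Averaging over $Z_j$, we get
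$$(s+1)I(X;W_j\mid Z_j,B_j=1)\geq u_j+\mu(r_j).$$
Moreover,
$$I(X;W_j\mid Z_j)+1\geq I(X,B_j;W_j\mid Z_j)\geq b_j\,I(X;W_j\mid Z_j,B_j=1).$$
By the chain rule, $\sum_jI(X;W_j\mid Z_j)\leq H(X)\leq\log|C|$. Therefore
$$(s+1)(\log|C|+n)\geq\sum_{j:\,r_j>0}b_j\big(u_j+\mu(r_j)\big),$$
and (\ref{eq-abel}) finishes the proof.
\end{proof}

\begin{theorem}\label{thm-half}
Let $R,\eps>0$ with $2R+\eps<1$, let $L=\lceil2/\eps\rceil$, and let $0<\theta\leq(32L)^{-2/\eps}$. Let $C$ be a code with $\agr(C)\leq\theta$ and $|C|\leq\theta^{-Rn}$. Then, with probability at least $1-8^{-n}$, a random puncturing of $C$ to length $n$ is $(1-2R-\eps,L-1)$-average-radius list-decodable.
\end{theorem}

\begin{proof}
Suppose that $L$ distinct codewords have average agreement at least $2R+\eps$ with some word. Let $r_j\in[L]$ be the largest number of them that share a symbol in position $i_j$. Then ${\bf i}\in\Omega(r_1,\ldots,r_n)$ and $\frac1L\sum_j(r_j-1)\geq(2R+\eps/2)n$. By Lemma \ref{lem-local}(i) and Proposition \ref{prop-global}, each such set $\Omega(r_1,\ldots,r_n)$ has probability at most
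$$4^n|C|^2\theta^{(2R+\eps/2)n}\leq(4\theta^{\eps/2})^n\leq(8L)^{-n}.$$
There are at most $L^n$ choices of $(r_1,\ldots,r_n)$.
\end{proof}

\begin{remark}
The constant $2$ is the one that Goldberg $et~al.$ \cite{GST} extracted from the method of \cite{FKS}. That method needs the number $m\cdot\agr(C)$ of common positions of two codewords to be smaller than $n$. Theorem \ref{thm-half} only involves $|C|$ and $\agr(C)$, and it allows any length $m$. We show below that the constant $2$ is best possible in this generality.
\end{remark}

Higher rates become possible if the list size may grow with $q$.

\begin{theorem}\label{thm-poly}
Let $s\geq1$ be real, let $0<\alpha<1$, and let $0<R<\frac{s}{s+1}\alpha$. There is an integer $t$ such that the following holds for all $q$ that are large in terms of $s,\alpha,R$. If $\agr(C)\leq1/q+q^{-s}$ and $|C|\leq q^{Rn}$, then, with probability at least $1-8^{-n}$, a random puncturing of $C$ to length $n$ is $(1-\alpha,t\lceil q^s\rceil)$-average-radius list-decodable.
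\end{theorem}

\begin{proof}
Choose $t\geq1$ with $s(\alpha-1/t)>(s+1)R$, and put $L=t\lceil q^s\rceil$. Suppose that $L$ distinct codewords have average agreement at least $\alpha$ with a word $y$. Let $r_j$ be the number of them with the symbol $y_j$ in position $i_j$, rounded down to a multiple of $\lceil q^s\rceil$. Then $\frac1L\sum_jr_j\geq(\alpha-1/t)n$, and there are at most $(t+1)^n$ choices of $(r_1,\ldots,r_n)$. Assume that $q^s\geq2^{s+3}$. By Lemma \ref{lem-local}(ii) and Proposition \ref{prop-global}, the failure probability is at most
$$\Big((t+1)\,2^{2s+4}\,q^{(s+1)R-s(\alpha-1/t)}\Big)^n.$$
The exponent of $q$ is negative, so this is at most $8^{-n}$ for large $q$.
\end{proof}

\subsection{Long lists from projective spaces}
We now construct codes of relative distance exactly $1-1/q$ whose random puncturings have long lists. Their symbols are ratios of two linear forms. A projective line also serves as the alphabet in the nonlinear codes of Elkies \cite{Elkies}.

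Let $q_0$ be a prime power and let $q=q_0+1$. A {\em point} of a vector space is a one-dimensional subspace. Let $\Sigma$ be the set of points of $\F_{q_0}^2$, so that $|\Sigma|=q$. For $d\geq2$, the code $\mathcal{P}_d$ has one codeword for each point $x$ of $\F_{q_0}^d$. Its positions are the pairs $(M,h)$, where $M:\F_{q_0}^d\to\F_{q_0}^2$ is linear and $h$ is any function from the points of $\F_{q_0}^d$ to $\Sigma$. The symbol of $x$ in position $(M,h)$ is $M(x)$ if $M(x)\neq\{{\bf 0}\}$, and $h(x)$ otherwise.

Two distinct points are spanned by linearly independent vectors. So, in a uniformly random position, their symbols are independent and uniform. Hence
$$\agr(\mathcal{P}_d)=\frac1q\quad{\rm and}\quad|\mathcal{P}_d|\leq q^d.$$

\begin{theorem}\label{thm-lower}
Let $s$ be a positive integer, let $0<\alpha<1$, and let $\frac{s}{s+1}\alpha<R<1$. Let $q_0$ be a prime power that is large in terms of $s,\alpha,R$, and let $d=\lfloor Rn\rfloor$. With probability tending to $1$ as $n\to\infty$, a random puncturing of $\mathcal{P}_d$ to length $n$ has at least $q_0^s/2$ distinct words in some Hamming ball of relative radius $1-\alpha$.
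\end{theorem}

\begin{proof}
Choose $\alpha_1\in(\alpha,1)$ and $\delta>0$ with $\frac{s}{s+1}\alpha_1+2\delta\leq R$. Let $q_0$ be so large that $\alpha_1(1-2/q_0)\geq\alpha$ and $q_0^\delta>4$. Put $k=s+1$ and $n_1=\lceil\alpha_1n\rceil$. For large $n$,
\begin{equation}\label{eq-d}
d\geq\frac{s}{s+1}\,n_1+\delta n.
\end{equation}
Let $(M_j,h_j)$, $j\in[n]$, be the chosen positions. Let $N$ be the number of $k$-dimensional subspaces $U$ of $\F_{q_0}^d$ such that $M_j|_U$ has rank one for all $j\leq n_1$. We first show that $N>0$ with high probability.

For a uniform $M$, the restriction $M|_U$ has rank one with probability
$$a=(q_0+1)(q_0^k-1)q_0^{-2k}\geq q_0^{-s}.$$
Let $U'$ be a $k$-dimensional subspace with $\dim(U\cap U')=i$. If $i=0$, then $M|_U$ and $M|_{U'}$ are independent. Let $i\geq1$. For $y,y'\in\Sigma$, the event that $M(U)\subseteq y$ and $M(U')\subseteq y'$ has probability $q_0^{-(2k-i)}$ if $y=y'$. It has probability $q_0^{-2k}$ if $y\neq y'$, since two independent linear forms must then vanish on $U$ and $U'$, respectively. So both restrictions have rank one with probability at most
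$$(q_0+1)(q_0^i+q_0)q_0^{-2k}\leq4q_0^{i-1}a^2.$$
The space $U$ has at most $q_0^{ik}$ subspaces of dimension $i$, and a uniformly random $U'$ contains a given one with probability at most $q_0^{i(k-d)}$. Also, $i-1\leq\frac{s}{s+1}i$ for $i\leq k$. Using (\ref{eq-d}), we obtain
$$\frac{{\rm Var}(N)}{(\E N)^2}\leq\sum_{i=1}^kq_0^{2k^2-id}\big(4q_0^{i-1}\big)^{n_1}\leq k\,q_0^{2k^2}\big(4q_0^{-\delta}\big)^n\longrightarrow0.$$
By Chebyshev's inequality, $\Pr(N>0)\to1$.

Choose such a subspace $U$, as a function of $M_1,\ldots,M_{n_1}$. Put $y_j=M_j(U)\in\Sigma$ for $j\leq n_1$, and choose the other $y_j$ arbitrarily. The space $U$ has at least $q_0^s$ points. For each $j\leq n_1$, less than a fraction $1/q_0$ of them lie in $\ker M_j$, and all the others have the symbol $y_j$. By Markov's inequality, at least half of the points of $U$ agree with $y$ in at least $(1-2/q_0)n_1\geq\alpha n$ positions. Finally, the last $n-n_1$ positions are independent of $U$. They distinguish all points of $U$, except with probability at most $q_0^{2k}q^{-(n-n_1)}$, which tends to $0$.
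\end{proof}

Combining the three theorems gives the threshold announced in the introduction.

\begin{cor}\label{cor-threshold}
Fix $0<R<\alpha<1$. Consider list decoding at radius $1-\alpha$ of random puncturings, to length $n\to\infty$, of $q$-ary codes $C$ with $\agr(C)\leq1/q$ and $|C|\leq q^{Rn}$.
\begin{itemize}
\item[{\rm(i)}] If $R<\alpha/2$, then list size $2/(\alpha-2R)$ suffices with high probability, for all large $q$.
\item[{\rm(ii)}] If $R>\alpha/2$, put $\nu=R/(\alpha-R)>1$. Then list size $q^{\nu+o(1)}$ suffices with high probability, where $o(1)\to0$ as $q\to\infty$. For all large $q$ such that $q-1$ is a prime power, some such codes need list size at least $\frac12(q-1)^{\lceil\nu\rceil-1}$ with high probability.
\end{itemize}
\end{cor}

\begin{proof}
For (i), apply Theorem \ref{thm-half} with $\theta=1/q$ and $\eps=\alpha-2R$. For (ii), note that $\frac{s}{s+1}\alpha-R$ has the same sign as $s-\nu$. Apply Theorem \ref{thm-poly} with any $s>\nu$, and Theorem \ref{thm-lower} with $s=\lceil\nu\rceil-1$.
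\end{proof}

\section{Conclusion}
We have determined how much list-decodability a random puncturing inherits from distance alone. Over a fixed alphabet, every code of near-optimal distance yields codes at gap $\eps$ to capacity with list size $O(1/\eps)$, both for list decoding and for average-radius list recovery from errors. Over large alphabets, list sizes independent of the alphabet are guaranteed up to half of capacity and no further, so results beyond that rate must use more than the size and the relative distance of the code. Two questions are not settled here. One is to find the best constant $K$ for the list size in Theorem \ref{thm-main}. The other is whether the term $q^{-K/\eps}$ in its hypothesis can be replaced by a polynomial in $\eps$.

\begin{thebibliography}{99}

\bibitem{AGL} O. Alrabiah, V. Guruswami, R. Li, Randomly punctured Reed-Solomon codes achieve list-decoding capacity over linear-sized fields, in: Proc. STOC, 2024.

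\bibitem{BGM} J. Brakensiek, S. Gopi, V. Makam, Generic Reed-Solomon codes achieve list-decoding capacity, in: Proc. STOC, 2023.

\bibitem{CW} J. L. Carter, M. N. Wegman, Universal classes of hash functions, J. Comput. System Sci., 18(2): 143-154, 1979.

\bibitem{CT} T. M. Cover, J. A. Thomas, Elements of Information Theory, 2nd ed., Wiley, 2006.

\bibitem{DMRR} D. Doron, J. Mosheiff, N. Resch, J. Ribeiro, List-recovery of random linear codes over small fields, in: Proc. APPROX/RANDOM, 2025.

\bibitem{Elkies} N. D. Elkies, Excellent codes from modular curves, in: Proc. STOC, 2001.

\bibitem{FKS} A. Ferber, M. Kwan, L. Sauermann, List-decodability with large radius for Reed-Solomon codes, IEEE Trans. Inf. Theory, 68, 2022; arXiv:2012.10584.

\bibitem{GST} E. Goldberg, C. Shangguan, I. Tamo, List-decoding and list-recovery of Reed-Solomon codes beyond the Johnson radius for every rate, IEEE Trans. Inf. Theory, 69, 2023; arXiv:2105.14754.

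\bibitem{GZ} Z. Guo, Z. Zhang, Randomly punctured Reed-Solomon codes achieve the list decoding capacity over polynomial-size alphabets, in: Proc. FOCS, 2023; arXiv:2304.01403.

\bibitem{GHK} V. Guruswami, J. H{\aa}stad, S. Kopparty, On the list-decodability of random linear codes, IEEE Trans. Inf. Theory, 57, 2011; arXiv:1001.1386.

\bibitem{GLS} V. Guruswami, S. Li, M. Singhal, Average-radius list-decodability of random linear codes, arXiv:2608.22663, 2026.

\bibitem{GM} V. Guruswami, J. Mosheiff, Punctured low-bias codes behave like random linear codes, Discrete Anal., 2024:4; arXiv:2109.11725.

\bibitem{GN} V. Guruswami, S. Narayanan, Combinatorial limitations of average-radius list-decoding, IEEE Trans. Inf. Theory, 60, 2014.

\bibitem{MRRSW} J. Mosheiff, N. Resch, N. Ron-Zewi, S. Silas, M. Wootters, LDPC codes achieve list decoding capacity, in: Proc. FOCS, 2020.

\bibitem{RW} A. Rudra, M. Wootters, Every list-decodable code for high noise has abundant near-optimal rate puncturings, in: Proc. STOC, 2014; arXiv:1310.1891.

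\bibitem{Silas} S. Silas, The list size of random linear and LDPC codes at capacity, arXiv:2609.06570, 2026.

\bibitem{Wootters} M. Wootters, On the list decodability of random linear codes with large error rates, in: Proc. STOC, 2013; arXiv:1302.2261.

\bibitem{YZ} C. Yuan, R. Zhu, List size bounds for random linear codes: list decoding and average radius list decoding, arXiv:2609.01070, 2026.

\bibitem{ZP} V. V. Zyablov, M. S. Pinsker, List concatenated decoding, Probl. Peredachi Inf., 17(4): 29-33, 1981.

\end{thebibliography}

\end{document}
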